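# One Equation for the Intersection Numbers of Simple Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo characterized the intersection functions of measured laminations on a compact orientable surface by four families of equations, two on one-holed tori and two on four-holed spheres. We show that one of the four-holed sphere equations implies the other three, on every surface of negative Euler number with exactly three exceptions. In particular, the one-holed tori can be removed from Luo's reconstruction theorem. We also show that a single equation characterizes geodesic length functions, with exactly two exceptions.

Table of contents:

§1. Introduction

§2. Loops and Arcs

§3. The Four-holed Sphere

§4. A Rigidity Proposition

§5. The Two-holed Torus and the Six-holed Sphere

§6. Proofs of Theorem 1 and the Corollary

§7. Proof of Theorem 2 and Some Questions

References

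## §1. Introduction

Let $\Sigma=\Sigma_{g,r}$ be a compact connected oriented surface of genus $g$ with $r$ boundary components and negative Euler number. Let $\mathcal S(\Sigma)$ be the set of isotopy classes of simple loops that are not null homotopic, boundary loops included. A function on $\mathcal S(\Sigma)$ is *geometric* if it is the intersection number with a measured lamination, whose leaves may end on $\partial\Sigma$. We prove that the geometric functions are the non-negative solutions of one equation.

Following [Lu2], write $\alpha\perp\beta$ if the geometric intersection number of $\alpha$ and $\beta$ is 1. Write $\alpha\perp_0\beta$ if it is 2 and the algebraic intersection number is 0. The pair then fills an incompressible one-holed torus or four-holed sphere, respectively. In this subsurface exactly two classes stand in the same relation to both $\alpha$ and $\beta$. They are the *products* $\alpha\beta$ and $\beta\alpha$, and each forms an *ideal triangle* with $\alpha,\beta$.

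Suppose $f$ is a function on $\mathcal S(\Sigma)$ and $X$ is an incompressible four-holed sphere with boundary $b_1,\dots,b_4$. For a loop $\gamma\subset X$ separating $b_i,b_j$ from $b_k,b_l$, put
$$A(\gamma)=\max\big(f(b_i)+f(b_j),\ f(b_k)+f(b_l)\big),\qquad D=\max\Big(2f(b_1),\dots,2f(b_4),\ \sum_i f(b_i)\Big).$$

**Theorem 1.** *Suppose $\Sigma$ is not $\Sigma_{1,1}$, $\Sigma_{0,4}$ or $\Sigma_{0,5}$. A function $f:\mathcal S(\Sigma)\to\mathbf R_{\ge0}$ is geometric if and only if, for all $\alpha\perp_0\beta$,*
$$f(\alpha\beta)+f(\beta\alpha)=\max\big(2f(\alpha),\ 2f(\beta),\ f(\alpha)+A(\alpha),\ f(\beta)+A(\beta),\ D\big).\tag1$$
*This statement is false for each of the three excluded surfaces. For $\Sigma_{0,4}$ and $\Sigma_{0,5}$ it becomes true once equation (2) below is imposed on a single ideal triangle.*

The closest earlier result is the main theorem of [Lu2], which we use in the proof.

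**Theorem A** ([Lu2, Theorems 1 and 2]). *A function $f:\mathcal S(\Sigma)\to\mathbf R_{\geq 0}$ is geometric if and only if it satisfies (1) and the following three equations. For each ideal triangle in an incompressible four-holed sphere,*
$$\sum_{i=1}^3 f(\alpha_i)=\max_i\big(2f(\alpha_i),\ f(\alpha_i)+A(\alpha_i),\ D\big).\tag2$$
*For each ideal triangle in an incompressible one-holed torus $T$,*
$$\sum_{i=1}^3 f(\alpha_i)=\max_i\big(2f(\alpha_i),\ f(\partial T)\big),\tag3$$
$$f(\alpha_1\alpha_2)+f(\alpha_2\alpha_1)=\max\big(2f(\alpha_1),\ 2f(\alpha_2),\ f(\partial T)\big).\tag4$$

Thus a function is geometric when it is so on all one-holed tori and all four-holed spheres. This is Luo's form of Grothendieck's reconstruction principle [Lu4]. Theorem 1 shows that only one of the two kinds of subsurface is needed.

**Corollary.** *If $\Sigma\neq\Sigma_{1,1}$, a function $f:\mathcal S(\Sigma)\to\mathbf R_{\ge0}$ is geometric if and only if its restriction to each incompressible four-holed sphere is geometric. The same statement with one-holed tori in place of four-holed spheres is false whenever $\chi(\Sigma)\le-2$.*

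The method also applies to the Teichmüller space. A *trace function* is $t=2\cosh(l/2)$, where $l$ is the length function of a hyperbolic metric with geodesic boundary. Boundary components of length zero are understood as cusps. For $X$ and $\gamma$ as above, put
$$\mathbf A(\gamma)=t(b_i)t(b_j)+t(b_k)t(b_l),\qquad \mathbf D=\sum_i t(b_i)^2+\prod_i t(b_i)-4.$$

**Theorem 2.** *Suppose $\Sigma$ is not $\Sigma_{1,1}$ or $\Sigma_{0,4}$. A function $t:\mathcal S(\Sigma)\to\mathbf R_{\ge2}$ is a trace function if and only if, for all $\alpha\perp_0\beta$,*
$$t(\alpha\beta)\,t(\beta\alpha)=t(\alpha)^2+t(\beta)^2+\mathbf A(\alpha)t(\alpha)+\mathbf A(\beta)t(\beta)+\mathbf D.\tag5$$
*This statement is false for the two excluded surfaces.*

Theorem 2 replaces the four families of equations in [Lu1] by one. On closed surfaces, Martínez-Granado and Thurston [MT] have recently given other characterizations of measured laminations and hyperbolic metrics. Their functions are defined on all of $\pi_1(\Sigma)$, and their hypotheses include smoothing inequalities and an identity for every pair of elements with crossing axes. Here the function is given only on simple loops, and the equation is imposed only on pairs meeting twice.

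The idea of the proof is as follows. On one four-holed sphere, equation (1) forces (2) to hold up to an additive constant, the *defect*. The defect enters the growth rate of $f$ under Dehn twists, and comparing growth rates shows that neighboring four-holed spheres have equal defects. Comparing the constant terms of the growth then shows that the defect vanishes, and yields (3) and (4). These constant terms behave like the lambda lengths of Penner [Pe], in the orbifold form of Chekhov and Shapiro [CS]. High twists, and the two-parameter families of loops in §4, already appear in [Lu2, §6], where all four equations are assumed.

In §2 we fix a model for the loops on $\Sigma_{0,5}$ and $\Sigma_{1,2}$. The defect is defined in §3, shown to be constant in §4, and shown to vanish in §5. The theorems are proved in §6 and §7.

## §2. Loops and Arcs

All subsurfaces are incompressible. A function is restricted to a subsurface $Y$ by composing it with the map $\mathcal S(Y)\to\mathcal S(\Sigma)$. See [FM] for the standard facts about mapping class groups used here.

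### 2.1. The modular structure

The ideal triangles of a four-holed sphere $X$ form the Farey tessellation, whose dual graph is a tree. If $\alpha\perp_0\beta$, the neighbors of $\alpha$ form a sequence $\alpha^n\beta$, $n\in\mathbf Z$. The products of $\alpha$ and $\alpha^n\beta$ are $\alpha^{n\pm1}\beta$. A half twist along $\alpha$ shifts $n$ by one, and a Dehn twist shifts it by two. The partition of $\partial X$ defined by $\alpha^n\beta$ depends only on the parity of $n$. We index such a sequence in whichever direction is convenient.

### 2.2. The sphere with five marked points

An *arc* is an isotopy class of embedded arcs joining two distinct marked points and avoiding the others. Two arcs are *adjacent* if they have representatives that meet only in one common endpoint. Disjoint arcs share no endpoint.

Let $H_x$ be the half twist along $x$. For adjacent arcs $x,y$ we have $H_x^{\pm1}y=H_y^{\mp1}x$. There is a unique arc $[x,y]$ disjoint from both, since their complement is a disc with two marked points.

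A *chain* is a triple $(e,x,y)$ in which $x$ is adjacent to $e$ and to $y$, while $e$ and $y$ are disjoint. Given a chain, we can draw an equator through the marked points and number them in cyclic order so that
$$e=e_{45},\qquad x=e_{34},\qquad y=e_{23}.$$
Here $e_{ij}$ is the equatorial arc between consecutive points. Let $n_{ij}$ and $s_{ij}$ be the arcs joining $i$ to $j$ in the northern and southern hemispheres. We name the hemispheres so that $H=H_e$ satisfies
$$Hn_{24}=n_{25},\qquad Hs_{25}=s_{24},\qquad Hn_{14}=e_{51},\qquad He_{51}=s_{14}.\tag6$$
We shall use the following chains $(e,x,y)$.

| row | $x$ | $y$ | $[x,y]$ | $H_x^{\pm1}y$ |
|---|---|---|---|---|
| 1 | $e_{34}$ | $e_{23}$ | $e_{51}$ | $n_{24}$ and $s_{24}$ |
| 2 | $e_{51}$ | $e_{12}$ | $e_{34}$ | $n_{25}$ and $s_{25}$ |
| 3 | $e_{34}$ | $n_{13}$ | $s_{25}$ | $n_{14}$ and one other arc |
| 4 | $e_{34}$ | $s_{13}$ | $n_{25}$ | $s_{14}$ and one other arc |
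| 5 | $e_{51}$ | $s_{13}$ | $n_{24}$ | not needed |

By row 1, for every chain the arcs $[x,y]$ and $H_x^{\pm1}y$ are adjacent to $e$, and $[e,[x,y]]=y$.

### 2.3. Loops on $\Sigma_{0,5}$ and $\Sigma_{1,2}$

On $\Sigma_{0,5}$, regard the holes as marked points, and let $\hat x$ be the boundary of a regular neighborhood $N(x)$. Every non-peripheral loop has this form. Every four-holed sphere is the subsurface $X_w$ cut off by some $\hat w$. If $x,y$ are adjacent, then $\hat x\perp_0\hat y$ in $X_{[x,y]}$, and $\hat x^n\hat y$ corresponds to $H_x^ny$.

The surface $\Sigma_{1,2}$ is the double cover of the sphere branched at four of the marked points. The fifth point, called $\infty$, lifts to the two holes (compare [Lu3]). Call an arc *infinite* if it ends at $\infty$, and *finite* otherwise. For finite $x$, let $\hat x$ be the preimage of $x$, a non-separating loop. For infinite $x$, let $\hat x$ be the preimage of $\partial N(x)$, a separating loop.

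Half twists along finite arcs lift to Dehn twists, and these generate the pure mapping class group of the twice punctured torus. Hence every non-peripheral loop is some $\hat x$. Likewise every pair $\alpha\perp\beta$ is $(\hat e_{12},\hat e_{23})$ for some equator with $\infty=4$. The products of this pair are $\hat n_{13}$ and $\hat s_{13}$, and the torus it fills has boundary $\hat e_{45}$.

The four-holed spheres in $\Sigma_{1,2}$ are the complements $X_w$ of the loops $\hat w$ with $w$ finite. For adjacent arcs $x,y$, the following hold in $X_{[x,y]}$.

(a) If $x$ is infinite and $y$ is finite, then $\hat x\perp_0\hat y$, and $\hat x^n\hat y$ corresponds to $H_x^{2n}y$.

(b) If $x$ and $y$ are infinite, the loops of the finite arcs $H_xy$ and $H_x^{-1}y$ are related by $\perp_0$, and their products are $\hat x$ and $\hat y$.

Indeed, $\partial N(x)$ meets $y$ once, and $H_x^2$ lifts to a half twist along $\hat x$. This gives (a). Statement (b) follows by applying (a) to both $x$ and $y$.

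Finally, any two arcs are joined by a sequence of successively adjacent arcs. The reason is that the half twists along equatorial arcs generate a group acting transitively on arcs, and each generator sends $e_{12}$ to itself or to an adjacent arc. The same statement and proof hold within the set of finite arcs.

Given a function $f$ on the loops of either surface, define a function on arcs by $F(x)=f(\hat x)$. The one exception is that we set $F(x)=\frac12f(\hat x)$ for the infinite arcs of $\Sigma_{1,2}$.

## §3. The Four-holed Sphere

In this section $f\ge0$ satisfies (1) on a four-holed sphere $X$. The first lemma is the max-plus form of the familiar invariant of a Markov type recursion.

**Lemma 3.1.** *There is a number $k=k(X)$, the defect, such that for all $\alpha\perp_0\beta$ in $X$,*
$$f(\alpha)+f(\beta)+k=\max\big(f(\alpha\beta),\ f(\beta\alpha),\ A(\alpha\beta)\big).\tag7$$
*For every ideal triangle, the right side of (2) minus the left side equals $k$.*

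Proof. Let $\gamma,\gamma'$ be the products of $\alpha$ and $\beta$. By (1), the right side of (2) for $(\alpha,\beta,\gamma)$ is
$$\max\big(f(\gamma)+f(\gamma'),\ 2f(\gamma),\ f(\gamma)+A(\gamma)\big).$$
So the difference of the two sides of (2) is $\max(f(\gamma),f(\gamma'),A(\gamma))-f(\alpha)-f(\beta)$. This is symmetric in $\gamma,\gamma'$ because $A(\gamma)=A(\gamma')$. Thus it takes the same value on neighboring triangles, and hence on all triangles. $\square$

The next lemma extends [Lu2, Corollary 4.2] to non-zero defect.

**Lemma 3.2.** *Let $\alpha\perp_0\beta$, $y_n=f(\alpha^n\beta)$ and $\tau=f(\alpha)+k$. Then $\tau\ge0$, and $y_{n+1}=y_n+\tau$ for all large $n$. If $\tau=0$, the whole sequence is constant and $f(\beta)\ge A(\beta)$.*

Proof. The numbers $A_n=A(\alpha^n\beta)$ have period two. By (1) and (7),
$$y_{n+1}+y_{n-1}\ge\max(2y_n,\ y_n+A_n),\qquad y_n+\tau=\max(y_{n-1},\ y_{n+1},\ A_{n+1}).$$
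The sequence is convex and non-negative. So it either eventually increases to infinity or has a finite limit $L$.

In the first case, the second formula gives $y_{n+1}=y_n+\tau$ for large $n$, and $\tau>0$. In the second case, the first formula gives $L\ge A_0,A_1$, and then the second gives $\tau=0$. Consequently $y_n\ge\max(y_{n\pm1},A_{n+1})$ for every $n$, which proves the last assertion. $\square$

## §4. A Rigidity Proposition

We allow a bounded error in the following statement in order to use it again in §7.

**Proposition 4.1.** *Let $\Sigma$ be $\Sigma_{0,5}$ or $\Sigma_{1,2}$, and let $f\ge0$ satisfy (1) up to a uniformly bounded additive error. Let $e$ be an arc, infinite if $\Sigma=\Sigma_{1,2}$, and put $H=H_e$. Suppose there is a real valued function $h$ on the arcs disjoint from $e$ such that*
$$\lim_{n\to\infty}F(H^{2n}x)/2n=h([e,x])$$
*for all $x$ adjacent to $e$. Then $h(b)=h(c)$ for any adjacent arcs $b,c$ disjoint from $e$.*

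Proof. Pass to a subsequence along which $G(x)=\lim F(H^{2n}x)/2n$ exists in $[0,\infty]$ for every arc $x$. The function $G$ vanishes on $e$ and on the arcs disjoint from $e$.

In the limit of (1), the error and the values of $f$ on $\partial\Sigma$ disappear. Let $x,y$ be adjacent and $w=[x,y]$. On $\Sigma_{0,5}$ we obtain
$$G(H_xy)+G(H_x^{-1}y)=2\max\big(G(x),G(y),G(w)\big).\tag8$$
On $\Sigma_{1,2}$, with $x$ infinite, statements (b) and (a) of §2.3 give
$$G(x)+G(y)=\max\big(G(H_xy),\ G(H_x^{-1}y),\ G(w)\big)\qquad(y\text{ infinite}),\tag9$$
$$G(H_x^2y)+G(H_x^{-2}y)=2\max\big(G(y),\ 2G(x),\ G(x)+G(w)\big)\qquad(y\text{ finite}).\tag{10}$$

Choose an equator with $e=e_{45}$, $b=e_{12}$, $c=e_{23}$, and with $\infty=4$ in the case of $\Sigma_{1,2}$. Put $a=e_{34}$. The half twists $H_a$ and $H_b$ commute. Define
$$c_{i,j}=H_a^iH_b^jc,\qquad u_j=H_b^je_{51},\qquad v_i=H_a^ie.$$
Then $c_{i,j}$ is adjacent to both $a$ and $b$, with $[a,c_{i,j}]=u_j$ and $[b,c_{i,j}]=v_i$. Set
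$$\eta=h(b),\qquad h_j=h(c_{0,j}),\qquad m_j=\max(\eta,h_j,h_{j+1}).$$

We have $c_{1,0}=n_{24}$, $c_{0,1}=s_{13}$, $c_{-1,0}=s_{24}$ and $c_{0,-1}=n_{13}$. Since $H_b$ fixes $e$, it follows that $[e,c_{\pm1,j}]=c_{0,j\pm1}$. Also $[e,u_j]=c_{0,j}$ and $[e,a]=[e,v_{\pm1}]=b$. Therefore
$$G(b)=G(v_0)=G(c_{0,j})=0,\qquad G(a)=G(v_{\pm1})=\eta,$$
$$G(u_j)=h_j,\qquad G(c_{\pm1,j})=h_{j\pm1}.$$

We claim that for all $j\in\mathbf Z$,
$$h_{j-1}+h_{j+1}\ge2\max(\eta,h_j),\qquad m_{j-1}+m_{j+1}=2m_j.\tag{11}$$

Case 1. $\Sigma=\Sigma_{0,5}$. Equation (8) for $(a,c_{0,j})$ gives the first assertion. For $(a,c_{1,j})$ and $(a,v_1)$ it gives $G(c_{2,j})=2m_j$ and $G(v_2)=2\eta$. Since $\eta\le m_j$, equation (8) for $(b,c_{2,j})$ is the second assertion.

Case 2. $\Sigma=\Sigma_{1,2}$. The arc $c_{i,j}$ is infinite exactly when $i$ is odd. Apply (9) to $(a,c_{\pm1,j})$ and (10) to $(a,c_{0,j})$:
$$\max\big(G(c_{\pm2,j}),h_j\big)=\eta+h_{j\pm1},\qquad G(c_{2,j})+G(c_{-2,j})=2\eta+2\max(\eta,h_j).$$
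The first assertion follows. Next, (10) for $(a,c_{2,j})$ gives
$$G(c_{4,j})=2\max\big(G(c_{2,j}),\ 2\eta,\ \eta+h_j\big)=2\eta+2m_j.$$
Then (9) for $(a,c_{3,j})$ shows that $\lambda_j:=G(c_{3,j})$ equals $\eta+2m_j$. Equation (10) for $(a,v_1)$ gives $G(v_3)=3\eta\le\lambda_j$.

Write $x_j=c_{3,j}$ and $d_j=H_{x_j}^{-2}b$. Since $x_{j\pm1}=H_{x_j}^{\mp1}b$, the infinite arcs $x_j$ and $x_{j+1}$ are adjacent, and the arcs $H_{x_j}^{\pm1}x_{j+1}$ are $b$ and $d_j$. Moreover $H_{x_j}^2b=H_{x_j}x_{j-1}=d_{j-1}$.

By (9), $\lambda_j+\lambda_{j+1}=\max(G(d_j),3\eta)$. The left side is at least $6\eta$, so $G(d_j)=\lambda_j+\lambda_{j+1}$. Finally, (10) for $(x_j,b)$ reads
$$G(d_{j-1})+G(d_j)=2\max(2\lambda_j,\ \lambda_j+3\eta)=4\lambda_j.$$
Hence $\lambda_{j-1}+\lambda_{j+1}=2\lambda_j$, and the claim is proved.

By (11), $m_j$ is a non-negative affine function on $\mathbf Z$, so it is constant. Then $h_j$ is bounded and convex on $\mathbf Z$, so it is constant too. Now (11) gives $h(c)=h_0\ge\eta=h(b)$. Exchanging the roles of $b$ and $c$ gives equality. $\square$

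**Corollary 4.2.** *Suppose $\Sigma$ is planar or is $\Sigma_{1,2}$, and $f\ge0$ satisfies (1). Then all four-holed spheres in $\Sigma$ have the same defect.*

Proof. First let $\Sigma$ be $\Sigma_{0,5}$ or $\Sigma_{1,2}$. Take $e$ as in the proposition and $x$ adjacent to $e$, and put $b=[e,x]$. On $\Sigma_{0,5}$, Lemma 3.2 verifies the hypothesis of the proposition with $h(b)=f(\hat e)+k(X_b)$.

On $\Sigma_{1,2}$, the arcs $H^mx$ are alternately finite and infinite. Put $k=k(X_b)$ and $\sigma=(f(\hat e)+k)/2$. By Lemma 3.2 there is a number $\nu(x)$ such that
$$F(H^mx)=\nu(x)+m\sigma-k/2\qquad(m\text{ large},\ H^mx\text{ finite}).\tag{12}$$
Equation (7) for the loops of $H^{m-1}x$ and $H^{m+1}x$ then gives
$$\max\big(2F(H^mx),\ f(\hat e),\ A(\hat e)\big)=2\nu(x)+2m\sigma\qquad(m\text{ large},\ H^mx\text{ infinite}).\tag{13}$$
So the hypothesis holds with $h(b)=\sigma$.

Given adjacent arcs $b,c$, finite in the case of $\Sigma_{1,2}$, apply the proposition with $e=[b,c]$. We get $k(X_b)=k(X_c)$. The connectivity statement in §2.3 finishes the proof for these two surfaces.

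Now let $\Sigma$ be any planar surface. Each interior loop of a pants decomposition determines a four-holed sphere, and every four-holed sphere arises in this way. Two interior loops bounding a common pair of pants determine four-holed spheres that lie in one five-holed sphere. So all the four-holed spheres of one decomposition have the same defect. Decompositions related by an elementary move share a four-holed sphere, and any two decompositions are connected by such moves [HT]. $\square$

## §5. The Two-holed Torus and the Six-holed Sphere

In this section $f\ge0$ satisfies (1) on $\Sigma_{1,2}$ or $\Sigma_{0,6}$, and $k$ is the common defect. By Lemma 3.2, $f\ge-k$ on all non-peripheral loops.

### 5.1. The two-holed torus

Fix an infinite arc $e$, and put $H=H_e$ and $\sigma=(f(\hat e)+k)/2\geq 0$. Formula (12) defines $\nu$ on the arcs adjacent to $e$, and $\nu(Hx)=\nu(x)+\sigma$.

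**Lemma 5.1.** *Suppose $\sigma>0$ or $k=0$. Let $(e,x,y)$ be a chain, and put $w=[x,y]$ and $x_\pm=H_x^{\pm1}y$. Then*
$$\nu(x_+)+\nu(x_-)=2\max\big(\nu(x),\ \nu(w)-k/2\big),\tag{14}$$
$$\max\big(\nu(x_+),\nu(x_-)\big)=\nu(x)+F(y)+k.\tag{15}$$

Proof. We first note that $F(H^mz)=\nu(z)+m\sigma$ whenever $z$ is adjacent to $e$, $m$ is large and $H^mz$ is infinite. For $\sigma>0$ this follows from (13). If $\sigma=k=0$, then $f(\hat e)=0$. In that case (13) gives $F(H^mz)\le\nu(z)$, and (1) for the loops of $H^{m\pm1}z$ gives the opposite inequality.

Both assertions of the lemma are unchanged when $H$ is applied to the chain. So we may assume that $x$ is infinite, that $F=\nu$ at $x,x_+,x_-$, and that $F(w)=\nu(w)-k/2$. Let $p,q$ be the values of $f$ on $\partial\Sigma$, and set
$$M=\max(p,q),\quad S=2F(x),\quad Y=F(y),\quad W=F(w),\quad C_\pm=F(H_x^{\pm2}y).$$
We may also assume that
$$S\ge2M,\qquad W\ge Y+M+|k|.\tag{16}$$
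If $\sigma>0$, this is achieved by applying a high even power of $H$. If $\sigma=k=0$, apply the last assertion of Lemma 3.2 with $\alpha=\hat e$. In $X_y$ it gives $W\ge Y+M$, and in $X_{[e,x]}$ it gives $\nu(x)=F(Hx)\ge M$.

We now work in $X_w$, whose boundary values are $W,W,p,q$. There $A(\hat x)=\max(2W,p+q)$ and $D\le2W+2M$. Also $A=W+M$ on the loops that are non-separating in $\Sigma$. By (16), equations (1) and (7) for $(\hat x,\hat y)$ read
$$C_++C_-=S+\max(S,2W),\qquad \max(C_+,\ C_-,\ W+M)=S+Y+k.$$
They imply $C_\pm\ge2W-Y-k\ge W+M$. Therefore $\max(C_+,C_-)=S+Y+k$.

The loops of $y$ and $H_x^{\pm2}y$ have products $\hat x$ and $\hat x_\pm$. Since $C_\pm\ge W+M\ge Y$, equation (1) for this pair reduces to $S+2F(x_\pm)=2C_\pm$. Hence
$$F(x_+)+F(x_-)=\max(S,2W),\qquad \max\big(F(x_+),F(x_-)\big)=S/2+Y+k.$$
These are (14) and (15). $\square$

**Proposition 5.2.** *On $\Sigma_{1,2}$ we have $k=0$, and $f$ satisfies (3) and (4).*

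Proof. Step 1. We show that $k=0$.

Suppose first that $f=-k$ on all non-peripheral separating loops. Then $k\le0$. Every non-separating loop $\alpha$ belongs to a pair with separating products, so (1) gives $2f(\alpha)\le-2k$. Thus $f=-k$ on all non-peripheral loops. Equation (1) for a pair as in §2.3(a) now gives $-2k\ge f(\hat x)+A(\hat x)\ge-3k$. Hence $k=0$.

Otherwise we can choose $e$ with $\sigma>0$. Put an arbitrary chain $(e,x,y)$ in the position of row 1, and write
$$U=\nu(e_{34}),\qquad V=\nu(e_{51}),\qquad P=\nu(n_{24}),\qquad Q=\nu(s_{24}).$$
By (6),
$$\nu(n_{25})=P+\sigma,\quad \nu(s_{25})=Q-\sigma,\quad \nu(n_{14})=V-\sigma,\quad \nu(s_{14})=V+\sigma.$$
Equation (14) for rows 1 and 2 gives
$$2\max(U,\ V-k/2)=P+Q=2\max(V,\ U-k/2).$$
If $k\ne0$, this forces $U=V$. Since the chain was arbitrary, $\nu(x)=\nu([x,y])$ for every chain $(e,x,y)$. Rows 4, 1 and 5 then give
$$\nu(n_{25})=\nu(e_{34})=\nu(e_{51})=\nu(n_{24}).$$
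This contradicts $\sigma>0$. So $k=0$.

Step 2. We prove (3) and (4).

Lemma 5.1 now applies to every infinite arc $e$. By §2.3 it is enough to treat the pair $\hat e_{12}\perp\hat e_{23}$, whose torus $T$ has $f(\partial T)=2\sigma$. Keep the notation of Step 1, and put $d=U-V$ and $\theta=P-Q+\sigma$. By (14), $P+Q=U+V+|d|$. Equation (15) for rows 1 and 2 gives
$$F(e_{23})=\max(0,-d)+\tfrac12|\theta-\sigma|,\qquad F(e_{12})=\max(0,d)+\tfrac12|\theta+\sigma|.$$
In row 3, (14) shows that the unnamed arc has $\nu$-value $2\max(U,Q-\sigma)-V+\sigma$. In row 4 the corresponding value is $2\max(U,P+\sigma)-V-\sigma$. So (15) gives
$$F(n_{13})=\max\big(|d+\sigma|,\ |d|-\theta\big),\qquad F(s_{13})=\max\big(|d-\sigma|,\ |d|+\theta\big).$$
It follows that
$$\max\big(F(n_{13}),F(s_{13})\big)=|d|+\max(\sigma,|\theta|)=F(e_{12})+F(e_{23}).\tag{17}$$

Replacing $(d,\theta)$ by $(-d,-\theta)$ exchanges the formulas for $e_{12}$ and $e_{23}$, and also those for $n_{13}$ and $s_{13}$. So in checking (4) we may assume $d\ge0$. Then
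$$\begin{aligned}F(n_{13})+F(s_{13})&=d+\max(\sigma,-\theta)+\max(d-\sigma,\ \sigma-d,\ d+\theta)\\&=\max\big(2d+|\theta+\sigma|,\ \sigma-\theta,\ 2\sigma\big)\\&=\max\big(2F(e_{12}),\ 2F(e_{23}),\ 2\sigma\big).\end{aligned}$$
The last step uses $\theta-\sigma\le2d+|\theta+\sigma|$. This is (4). Adding $F(n_{13})$ or $F(s_{13})$ to both ends of (17), and using (4), gives (3). $\square$

### 5.2. The six-holed sphere

**Proposition 5.3.** *On $\Sigma_{0,6}$ we have $k=0$.*

Proof. Call a loop *balanced* if it has three holes on each side. Let $\beta$ be balanced, with annular neighborhood $(\mathbf R/4\mathbf Z)\times[0,1]$. On each side of the annulus choose two disjoint proper arcs, with endpoints $\{0,1\}$ and $\{2,3\}$. Choose them so that the arc with endpoints $\{i,i+1\}$, together with the interval $[i,i+1]$, encloses exactly one hole. One hole remains on each side. Call these two holes $b$ and $b'$.

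Let $i\to j$ denote the image in the annulus of the straight segment from $(i,0)$ to $(j,1)$. For even $j$, the chosen arcs close up each of the following pairs of segments to a simple loop:
$$\begin{aligned}p_j&:\ 0\to j,\quad 1\to j+1;&\qquad q_j&:\ 2\to j+2,\quad 3\to j+3;\\ x_j&:\ 0\to j-1,\quad 1\to j+2;&\qquad y_j&:\ 2\to j+1,\quad 3\to j+4.\end{aligned}$$
All of these loops are $\perp_0\beta$. The loops $p_{j-2},x_j,p_{j+2}$ are consecutive terms of a sequence $\beta^n\gamma$, and so are $q_{j-2},y_j,q_{j+2}$.

The loops $x_j$ and $y_j$ cross twice. Smoothing both crossings so that the strands traverse the annulus gives $p_j\cup q_j$. Smoothing both in the other way gives loops parallel to $b$ and $b'$. Thus $x_j\perp_0y_j$, and they fill a four-holed sphere with boundary $p_j,q_j,b,b'$.

The two mixed smoothings are the products $z_j,z_j'$ of $x_j$ and $y_j$. Each of them separates $b,b'$ from $p_j,q_j$ and is $\perp_0\beta$. Replacing $j$ by $j+4$ applies a Dehn twist along $\beta$ to the whole configuration.

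Suppose $\beta$ can be chosen with $\tau=f(\beta)+k>0$. Put $c_j=f(p_j)+f(q_j)$. By Lemma 3.2, for large even $j$,
$$f(x_j)+f(y_j)=c_{j-2}+2\tau,\qquad c_{j+2}=c_{j-2}+4\tau.$$
So $f(x_j)+f(y_j)=j\tau+O(1)$. The same lemma shows that $f(z_j)$ and $f(z_j')$ are $j\tau/2+O(1)$. Hence in equation (7),
$$f(x_j)+f(y_j)+k=\max\big(f(z_j),\ f(z_j'),\ c_j,\ f(b)+f(b')\big),$$
the maximum must be $c_j$ for large $j$. Thus $c_j-c_{j-2}=2\tau+k$. Adding two consecutive instances gives $4\tau=4\tau+2k$, so $k=0$.

Otherwise $f=-k$ on all balanced loops, and so $k\le0$. Both products of $y_0$ and $z_0$ are balanced. So (1) gives $-2k\ge f(z_0)+f(p_0)+f(q_0)\ge-3k$, and again $k=0$. $\square$

## §6. Proofs of Theorem 1 and the Corollary

Proof of Theorem 1. Necessity is part of Theorem A. For sufficiency, let $f\ge0$ satisfy (1). We verify (2), (3) and (4). There is nothing to verify on $\Sigma_{0,3}$, so assume $\chi(\Sigma)\le-2$.

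Every one-holed torus extends to a two-holed torus by adding a pair of pants. So Proposition 5.2 gives (3) and (4).

To prove (2), we show that each four-holed sphere $X$ has defect zero. If $g=0$, then $r\ge6$ and $\Sigma$ contains a six-holed sphere. Proposition 5.3 and Corollary 4.2 give $k(X)=0$.

If $g\ge1$, take a pants decomposition in which $X$ is the union of two pairs of pants along a loop $\alpha$. Choose a spanning tree of the dual graph containing the edge of $\alpha$. Cut $\Sigma$ along the $g$ loops whose edges are not in the tree. The result is a connected planar subsurface $Y$ containing $X$. Choose a four-holed sphere $X'\subset Y$ whose boundary includes both copies of one of the cut loops. Regluing these two copies places $X'$ in a two-holed torus of $\Sigma$. Then $k(X')=0$ by Proposition 5.2, and $k(X)=k(X')$ by Corollary 4.2 applied to $Y$.

By Theorem A, $f$ is geometric.

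It remains to treat the excluded surfaces. On $\Sigma_{1,1}$ condition (1) is empty, and not every function is geometric. On $\Sigma_{0,4}$ and $\Sigma_{0,5}$, let $f$ be $0$ on the boundary and $1$ on all other loops. Each four-holed sphere has at most one non-zero boundary value, so both sides of (1) equal 2. But (2) would read $3=2$, so $f$ is not geometric.

Finally, on these two surfaces the defect of any non-negative solution of (1) is constant by Corollary 4.2. One instance of (2) makes it zero, and then Theorem A applies. $\square$

Proof of the Corollary. If $f$ is geometric on all four-holed spheres, then (1) and (2) hold, and Theorem 1 applies. The converse follows from Theorem A.

Now let $\chi(\Sigma)\le-2$. If $g=0$ there are no one-holed tori, so they impose no condition. If $g\ge1$, let $f(\alpha)$ be the absolute value of the algebraic intersection number of $\alpha$ with a fixed non-separating loop $\delta$. On each one-holed torus, $f$ is the absolute value of an integral cohomology class. It is therefore the intersection function of a multiple of a simple loop in that torus.

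Take a two-holed torus containing $\delta$ and a loop $\alpha\perp\delta$. In it, $\alpha$ belongs to a pair whose products are null homologous. For that pair, (1) would give $0\ge2f(\alpha)=2$. So $f$ is not geometric. $\square$

*Remark 6.1.* If $g\le1$ and $\chi(\Sigma)\le-2$, equations (2), (3) and (4) together do not imply (1). For $g=1$, use the function just constructed. For $g=0$, let $f$ be the mod 2 intersection number with an arc joining two different boundary components. In both cases each four-holed sphere has boundary values of the form $(v,v,0,0)$, and values $(0,v,v)$ on each ideal triangle. So (2) holds, while (1) fails whenever $v>0$.

## §7. Proof of Theorem 2 and Some Questions

### 7.1. The proof

By [Lu1, Theorems 1 and 2], a function $t\ge2$ is a trace function if and only if it satisfies (5) and the following equations:
$$t(\alpha\beta)+t(\beta\alpha)+\mathbf A(\alpha\beta)=t(\alpha)t(\beta)\qquad(\alpha\perp_0\beta),\tag{18}$$
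$$t(\alpha\beta)+t(\beta\alpha)=t(\alpha)t(\beta),\qquad t(\alpha\beta)t(\beta\alpha)=t(\alpha)^2+t(\beta)^2+t(\partial T)-2\qquad(\alpha\perp\beta).\tag{19}$$
Here $T$ is the torus filled by $\alpha,\beta$. We have used the product formulas to rewrite Luo's two cubic equations as sum formulas.

Let $t\geq 2$ satisfy (5). If $\Sigma\ne\Sigma_{1,1},\Sigma_{0,4}$, every one-holed torus and every four-holed sphere lies in a $\Sigma_{0,5}$ or a $\Sigma_{1,2}$. So it suffices to prove (18) and (19) on these two surfaces. For an arc $x$ we write $t(x)=t(\hat x)$.

Step 1. The defect. On a four-holed sphere $X$, consider for each ideal triangle the ratio
$$K=\frac{\sum t(\alpha_i)^2+\sum\mathbf A(\alpha_i)t(\alpha_i)+\mathbf D}{t(\alpha_1)t(\alpha_2)t(\alpha_3)}.$$
By (5), for either triangle containing a given pair $\alpha\perp_0\beta$,
$$t(\alpha\beta)+t(\beta\alpha)+\mathbf A(\alpha\beta)=K\,t(\alpha)t(\beta).\tag{20}$$
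So $K=K(X)$ does not depend on the triangle, and (18) says that $K=1$.

Let $y_n=t(\alpha^n\beta)$. Equation (5) gives $y_{n+1}y_{n-1}\ge y_n^2+4$. Hence the sequence is strictly convex and has no finite limit. By (20), $Kt(\alpha)>2$, so $Kt(\alpha)=\lambda+\lambda^{-1}$ with $\lambda>1$. Also (20) is a linear recursion for $y_n$ whose inhomogeneous term has period two. Therefore $y_n=C\lambda^n+O(1)$ as $n\to\infty$, with $C>0$.

Take $e$, $H$ and $x$ as in Proposition 4.1, and let $K=K(X_{[e,x]})$. We obtain numbers $\rho>1$ and $\nu(x)>0$ with the following asymptotics as $m\to\infty$.

- On $\Sigma_{0,5}$, we have $\rho+\rho^{-1}=Kt(e)$ and $t(H^mx)\sim\nu(x)\rho^m$.
- On $\Sigma_{1,2}$, we have $\rho^2+\rho^{-2}=Kt(e)$, and $t(H^mx)\sim\nu(x)\rho^m$ along the finite arcs. By (20) and §2.3(b), $t(H^mx)\sim K\nu(x)^2\rho^{2m}$ along the infinite arcs.

The function $f=\log t$ satisfies (1) up to a bounded error. Proposition 4.1 applies with $h=\log\rho$. As in Corollary 4.2, it shows that $K$ is the same for all four-holed spheres. So $\rho$ depends only on $e$, and $\nu(Hx)=\rho\,\nu(x)$.

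Step 2. The relations for $\nu$. Let $(e,x,y)$ be a chain, with $w$ and $x_\pm$ as in Lemma 5.1. We apply $H^m$ for large even $m$ and compare leading terms.

On $\Sigma_{0,5}$, let $p_i$ be the value of $t$ at the hole $i$. Suppose $y$ joins $i$ to $j$, where $i$ is an endpoint of $x$. In $X_w$, the coefficient of $t(w)$ is $p_j$ in $\mathbf A(\hat x)$ and $p_i$ in $\mathbf A(\hat x_\pm)$. So (5) and (20) give
$$\begin{aligned}\nu(x_+)\nu(x_-)&=\nu(x)^2+p_j\nu(x)\nu(w)+\nu(w)^2,\\ \nu(x_+)+\nu(x_-)+p_i\nu(w)&=Kt(y)\nu(x).\end{aligned}\tag{21}$$

On $\Sigma_{1,2}$, we may assume that $x$ is infinite. Let $S,S_\pm,W,C_\pm$ be the values of $t$ at the images under $H^m$ of $x,x_\pm,w,H_x^{\pm2}y$. Equations (20) and (5) give
$$C_++C_-=Kt(y)S+O(\rho^m),\qquad C_+C_-=S^2+SW^2+O(\rho^{2m}),\qquad SS_\pm=C_\pm^2+O(\rho^{3m}).$$
The last formula yields $C_\pm\sim K\nu(x)\nu(x_\pm)\rho^{2m}$. Hence
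$$\nu(x_+)\nu(x_-)=\nu(x)^2+K^{-1}\nu(w)^2,\qquad \nu(x_+)+\nu(x_-)=Kt(y)\nu(x).$$

Define $U,V,P,Q$ as in §5.1. Rows 1 and 2 give $U^2+V^2/K=PQ=V^2+U^2/K$. If $K\neq1$, then $U=V$ for every chain. Rows 4, 1 and 5 then give $\nu(n_{25})=\nu(n_{24})$, contradicting $\rho>1$. So on $\Sigma_{1,2}$ we have $K=1$, and (21) holds with all $p_i=0$.

Step 3. Conclusion. On either surface, (21) for rows 1 to 4, together with (6), gives $PQ=U^2+p_2UV+V^2$ and
$$\begin{aligned}
KU\,t(e_{23})&=P+Q+p_3V,\\
KV\,t(e_{12})&=\rho P+\rho^{-1}Q+p_1U,\\
KUV\,t(n_{13})&=\rho U^2+p_1UQ+\rho^{-1}(V^2+p_3VQ+Q^2),\\
KUV\,t(s_{13})&=\rho^{-1}U^2+p_1UP+\rho\,(V^2+p_3VP+P^2).
\end{aligned}$$
Multiply the first two lines, subtract the last two, and divide by $UV$:
$$K^2t(e_{12})t(e_{23})-Kt(n_{13})-Kt(s_{13})=(\rho+\rho^{-1})p_2+p_1p_3.\tag{22}$$

On $\Sigma_{0,5}$, the right side of (22) is $Kt(e)p_2+p_1p_3$. By (20) in $X_e$, the left side is $K\big(t(e)p_2+p_1p_3\big)$. Since $p_1p_3>0$, we get $K=1$.

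On $\Sigma_{1,2}$, (22) is the first equation of (19). Expanding the same four formulas, with $K=1$ and $p_i=0$, gives
$$U^2V^2\big(t(n_{13})t(s_{13})-t(e_{12})^2-t(e_{23})^2\big)=(PQ-U^2-V^2)^2+(\rho^2+\rho^{-2}-2)U^2V^2.$$
Since $PQ=U^2+V^2$ and $\rho^2+\rho^{-2}=t(e)$, this is the second equation of (19). The characterization is proved.

On $\Sigma_{1,1}$ condition (5) is empty. On $\Sigma_{0,4}$, set $t=2$ on the boundary and on one ideal triangle, and extend by (5) along the dual tree. By induction each new value is at least the largest value on the preceding triangle, so $t\ge2$. This solution of (5) has $K=11$, so it is not a trace function. $\square$

### 7.2. Some questions

We have not settled the following.

Question 1. Do equations (2), (3) and (4) imply (1) when $g\ge2$? By Remark 6.1, they do not in lower genus.

Question 2. Does each instance of (2), (3) and (4) follow from finitely many instances of (1) on the surfaces of Theorem 1? Our proof uses arbitrarily high twists and the Archimedean property of $\mathbf R$.

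## References

[CS] Chekhov, L., Shapiro, M.: Teichmüller spaces of Riemann surfaces with orbifold points of arbitrary order and cluster variables. Int. Math. Res. Not. (2014), no. 10, 2746–2772.

[FM] Farb, B., Margalit, D.: A primer on mapping class groups. Princeton University Press, 2012.

[HT] Hatcher, A., Thurston, W.: A presentation for the mapping class group of a closed orientable surface. Topology 19 (1980), 221–237. See also Hatcher, A.: Pants decompositions of surfaces, arXiv:math/9906084.

[Lu1] Luo, F.: Geodesic length functions and Teichmüller spaces. J. Differential Geom. 48 (1998), 275–317. Numbering as in arXiv:math/9801024.

[Lu2] Luo, F.: Simple loops on surfaces and their intersection numbers. J. Differential Geom. 85 (2010), 73–116. Numbering as in arXiv:math/9801018.

[Lu3] Luo, F.: Automorphisms of the complex of curves. Topology 39 (2000), 283–298.

[Lu4] Luo, F.: Grothendieck's reconstruction principle and 2-dimensional topology and geometry. arXiv:math/9904019.

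[MT] Martínez-Granado, D., Thurston, D. P.: Lengths as intersections on surfaces. arXiv:2605.04031.

[Pe] Penner, R. C.: The decorated Teichmüller space of punctured surfaces. Comm. Math. Phys. 113 (1987), 299–339.
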